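\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cO}{\overline{\mathcal{O}}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Tests for jumps under low-frequency observations]{Rate-optimal spectral tests for jumps of reversible Markov processes under low-frequency observations}
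\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how well one can tell from discrete data whether a reversible Markov process is a diffusion. The process lives on a bounded domain of any dimension, and the time span between observations stays fixed as their number $n$ grows. Under the null hypothesis it is a diffusion with unknown smooth coefficients. Under the alternative we impose no smoothness or ellipticity. We linearize the logarithm of the transition operator and obtain functions of three consecutive observations whose means vanish under the null and always dominate the expected sum of the fourth powers of the jumps from a given interior set. A multiplier bootstrap turns these functions into a test and an upper confidence band for the tail of the jump measure. We prove that the test attains the minimax separation rate. In terms of the $p$-th powers of the jumps, this rate is $n^{-1/2}$ for $p \geq 4$ and $n^{-(p-2)/4}$ for $2<p<4$. Thus jumps are detectable at the parametric rate, although the functional being tested cannot be estimated at any polynomial rate.
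\end{abstract}

\maketitle

\section{Introduction}

One of the first decisions in modeling an interest rate, an asset price, or the position of a molecule in continuous time is whether the paths may jump. The data do not answer this directly, since a discretely recorded path moves only by jumps. If the time between observations tends to zero, true jumps stand out as unusually large increments, and tests based on this fact are well developed \citep{BaSh06,AiJa09}. \cite{Ai02} asked whether a diffusion can be recognized from discrete data \textit{without} letting that time shrink. In this low-frequency setup no single increment is evidence of a jump. Nor is non-normality of the increments, because a diffusion with state-dependent coefficients has non-normal increments too.

The model of this paper is the following. Let $\mO \subset \R^{d}$, $d \geq 1$, be a bounded connected open set with $C^{\infty}$ boundary, and let $X=(X_{t})_{t \geq 0}$ be a stationary reversible Markov process in $\cO$ with c\`adl\`ag paths. We observe $X_{j\Delta}$, $j=0,\dots,n+1$, where $\Delta>0$ is fixed. Let $I \subset \mO$ be any compact set with nonempty interior. We measure the jumps that start in $I$ by
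\begin{align*}
V_{p}(X) &= \Ep \Big[ \sum_{0<t\leq 1} 1(X_{t-} \in I)\, |X_{t}-X_{t-}|^{p} \Big], \quad p>0,\\
\bar{\nu}_{X}(r) &= \Ep \Big[ \sum_{0<t\leq 1} 1(X_{t-} \in I,\ |X_{t}-X_{t-}| \geq r) \Big], \quad r>0.
\end{align*}
These are the counterparts of the $p$-th absolute moment and the tail of a L\'evy measure. The null hypothesis is that $X$ is a reflected diffusion whose diffusion matrix and invariant density are smooth but otherwise unknown. The alternative is that $V_{p}(X) \geq \varepsilon$, and the question is how fast $\varepsilon$ may tend to zero if the two are to remain distinguishable.

We show that the answer is
\begin{equation}
\varepsilon_{n}(p) = \begin{cases} n^{-1/2} & \text{if } p \geq 4, \\ n^{-(p-2)/4} & \text{if } 2<p<4, \end{cases} \label{eq: rate}
\end{equation}
for every $d$ and $\Delta$, and that no rate is possible for $p \leq 2$. A single test attains (\ref{eq: rate}) for all $p>2$. Apart from reversibility, the alternative only needs a spectral gap and a mean squared displacement that grows at most linearly. It may have no diffusion part, its jumps may have infinite variation, and its invariant law may be singular. We also construct an upper confidence band for $\bar{\nu}_{X}$ that is valid uniformly over this class and has the optimal height $n^{-1/2}r^{-4}$ under the null. Low-frequency data can therefore be used to certify that jumps are rare, as well as to detect them.

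There is a large literature on inference at a fixed sampling frequency. \cite{HaSc95} show that the generator of a reversible process is identified, and \cite{HaScTo98} and \cite{FlReTo98} study spectral restrictions on the transition operator. Within the diffusion model, nonparametric estimation is studied by \cite{GoHoRe04} for $d=1$ and by \cite{CrVa11}, \cite{Ni24}, and \cite{AlBaJaNi24} for general $d$. For L\'evy processes, \cite{NeRe09} treat estimation and \cite{Re13} treats testing, both through the characteristic function of the i.i.d.\ increments. \cite{AiFaPe09} test parametric models for the transition density. \cite{Ka07} proposes a test of the diffusion hypothesis for scalar processes that is based on time derivatives of conditional expectations. None of these works gives a separation rate between a nonparametric class of diffusions and processes with jumps.

The closest work is \cite{Ai02}. It characterizes scalar diffusions by the inequality $\partial_{x}\partial_{y} \log p_{t}(x,y)>0$ for the transition densities at all lags $t$. The criterion comes from the fact that continuous paths on the line cannot cross without meeting, so it is confined to $d=1$. Moreover, at one lag it is only necessary. A L\'evy process whose increments over time $\Delta$ are logistic satisfies it at $t=\Delta$, yet moves by jumps alone. As far as we know, the optimal rate for this testing problem was unknown in every dimension, including $d=1$, and no test was known to attain a polynomial rate.

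Our method comes from the analysis of L\'evy processes by \cite{KaKu17}. They differentiate the logarithm of the characteristic function to separate the jumps from the drift and the Brownian part, which involves no approximation in $\Delta$. They then linearize the logarithm, so that the statistic becomes a sample mean up to a quadratic remainder, and bootstrap the supremum of the linear term. We follow these steps with the transition operator in place of the characteristic function. Two difficulties are new. Under a rough alternative the eigenfunctions of that operator need not be differentiable, and the quadratic remainder need not be small. We resolve the first by a pointwise inequality (Lemma \ref{lem: pointwise}) that takes no derivative of any object attached to the alternative. We resolve the second by estimating an upper bound on the remainder from triples of observations and adding it to the statistic.

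Reversibility is assumed throughout. It is the usual identifying condition at a fixed frequency, since without it different generators can share a transition operator \citep{HaSc95}. Our results concern rates. The test is conservative, it uses the constants that define the two classes, and we do not study its computation.

Section \ref{sec: spectral} introduces the moment functions, and Section \ref{sec: construction} builds the test and the band from them. Section \ref{sec: main} states the main theorems, Section \ref{sec: examples} gives examples, and Section \ref{sec: conclusion} lists what remains open. The two appendices contain the proofs.

\subsection{Notation}
The Euclidean inner product is $x \cdot y$. We write $C^{s}$ and $H^{s}$ for H\"older and Sobolev spaces, on $\cO$ unless stated otherwise, and $|\mO|$ for the volume of $\mO$. The law of $X_{0}$ is $\mu$. The symbols $\langle \cdot,\cdot \rangle$ and $\| \cdot \|$ refer to $L^{2}(\mu)$, also for vector-valued functions. We put $Q_{t}f(x)=\Ep[f(X_{t}) \mid X_{0}=x]$ and $Q=Q_{\Delta}$. By reversibility and right continuity of the paths, $Q_{t}=e^{tL}$ for a self-adjoint operator $L \leq 0$ on $L^{2}(\mu)$. The relation $a \lesssim b$ means $a \leq Cb$, where $C$ depends only on $\mO, I, \Delta$, the constants defining the two classes, and the fixed tuning constants. We write $a \sim b$ if $a \lesssim b \lesssim a$.

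\section{Spectral moment functions for jumps}
\label{sec: spectral}

We begin with the null hypothesis. Fix a non-integer $s > \max\{5, 4+d/2\}$ and $R>0$. Let $\Theta$ be the set of pairs $\theta=(a,m)$, with $a$ a symmetric matrix field and $m$ a probability density on $\cO$, such that
\[
\| a \|_{C^{s}}+\| m \|_{C^{s}} \leq R, \qquad a \geq R^{-1}\Id, \qquad m \geq R^{-1}.
\]
We take $R$ so large that $\theta_{0}=(\Id,1/|\mO|)$ satisfies these inequalities strictly. Let $\Pr_{\theta}$ be the law of the stationary diffusion with generator
\[
L_{\theta}f=m^{-1}\dv (m a \nabla f)
\]
and reflection in the direction $a\mathbf{n}$, where $\mathbf{n}$ is the inward unit normal. Thus $\theta_{0}$ is reflected Brownian motion. Let $0=\lambda_{0}<\lambda_{1} \leq \cdots$ be the eigenvalues of $-L_{\theta}$, with real eigenfunctions $e_{k}$ orthonormal in $L^{2}(m)$. Put $P=e^{\Delta L_{\theta}}$ and $\kappa_{k}=e^{-\Delta\lambda_{k}}$. We suppress the dependence of these objects on $\theta$.

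For a L\'evy process on $\R$ with exponent $\psi$ and L\'evy measure $\nu$, one has $\psi^{(4)}(0)=\int y^{4}\nu(dy)$ whenever the integral is finite. The reason is that four derivatives in the frequency $u$, taken at $u=0$, turn the eigenfunction $e^{iu(y-x)}$ into $(y-x)^{4}$, which a second order differential operator annihilates at $y=x$. The next lemma supplies a state-dependent substitute for these derivatives. Fix $\zeta \in C_{c}^{\infty}(\mO)$ with $0 \leq \zeta \leq 1$ and $\zeta=1$ on $I$. Fix also a smooth open set $U$ that contains the support of $\zeta$ and whose closure lies in $\mO$.

\begin{lemma}
\label{lem: weights}
There is an integer $K$ with the following property. For each $\theta \in \Theta$, with $e=(e_{1},\dots,e_{K})$, there is a map $c^{\circ}: U \to \R^{K}$ such that $\| c^{\circ} \|_{C^{s-2}(U)} \lesssim 1$ and, for all $x \in U$, $y \in \cO$, and real numbers $t_{\alpha}$,
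\begin{enumerate}
\item[(a)] $c^{\circ}(x) \cdot \partial^{\alpha}e(x)=0$ for $1 \leq |\alpha| \leq 3$;
\item[(b)] $c^{\circ}(x) \cdot \{ e(y)-e(x) \} \geq \frac{3}{2}|y-x|^{4}$;
\item[(c)] $\sum_{|\alpha|=|\beta|=2} t_{\alpha}t_{\beta}\, c^{\circ}(x) \cdot \partial^{\alpha+\beta}e(x) \geq \sum_{|\alpha|=2}t_{\alpha}^{2}$;
\item[(d)] $| \sum_{1 \leq |\alpha| \leq 2} t_{\alpha}\partial^{\alpha}e(x) |^{2} \gtrsim \sum_{1 \leq |\alpha| \leq 2}t_{\alpha}^{2}$.
\end{enumerate}
\end{lemma}

The proof obtains $c^{\circ}(x)$ by solving a linear system. Put $c=\zeta^{8}c^{\circ}$, extended by zero. Suppose for motivation that $L$ is the sum of a second order differential operator and a jump part with kernel $J$. Then (a) and (b) give
\[
c(x) \cdot Le(x)=\int c(x) \cdot \{ e(y)-e(x) \} J(x,dy) \geq 1(x \in I)\int |y-x|^{4}J(x,dy).
\]
This suggests using $\langle c,Le \rangle=\Delta^{-1}\langle c,(\log Q)e \rangle$ as a bound on $V_{4}(X)$. Since the logarithm is singular at zero, we truncate it and then linearize at $Q=P$.

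Let $\kappa_{*}=\inf_{\theta}\kappa_{K}$, which is positive by Lemma \ref{lem: regularity}. Fix $\chi \in C_{c}^{\infty}((0,2))$ with $\chi=1$ on $[\kappa_{*},1]$, and define the smooth functions
\[
\Phi(z)=\frac{\chi(z)\log z}{\Delta}, \qquad \Phi_{k}(z)=\frac{\Phi(z)-\Phi(\kappa_{k})}{z-\kappa_{k}}, \qquad \chi_{k}(z)=\frac{\chi(z)-1}{z-\kappa_{k}}.
\]
The weights in the linear term will be
\[
h_{k}=\Phi_{k}(P)c_{k}-\chi_{k}(P)L_{\theta}c_{k}, \quad k=1,\dots,K.
\]
To control the remainder, let $Y_{j}=(X_{(j-1)\Delta},X_{j\Delta},X_{(j+1)\Delta})$. For a continuous complex-valued $f$ and $y=(x_{0},x_{1},x_{2})$, put
\[
H[f](y)=\mathrm{Re}\Big[ \{ f(x_{0})-Pf(x_{1}) \} \overline{\{ f(x_{2})-Pf(x_{1}) \}} \Big].
\]
Given $X_{\Delta}$, the variables $X_{0}$ and $X_{2\Delta}$ are independent, and by reversibility they have the same conditional law. Hence
\begin{equation}
\Ep [ H[f](Y_{1}) ]=\| Qf-Pf \|^{2}. \label{eq: triple}
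\end{equation}
Products of forward and backward residuals are used by \cite{Sh20} to test the Markov property. Here they estimate a squared norm without any smoothing.

For a constant $M>0$, the \textit{spectral moment function} of $\theta$ is
\begin{equation}
\Psi_{\theta}(y)=\sum_{k=1}^{K}h_{k}(x_{1})\{ e_{k}(x_{2})-\kappa_{k}e_{k}(x_{1}) \}+M\, \Xi_{\theta}(y), \label{eq: Psi}
\end{equation}
where
\[
\Xi_{\theta}=\sum_{k=1}^{K}\left\{ H[e_{k}]+\int_{\R}\frac{H[e^{itP}c_{k}]+H[e^{itP}L_{\theta}c_{k}]}{(1+|t|)^{4}}dt \right\}.
\]
Lemma \ref{lem: Hilbert} shows that these functions are well defined and uniformly bounded.

\subsection{Comparison with direct estimation}

The fourth infinitesimal moment is a classical indicator of jumps \citep{Pa67}. With high-frequency data it is estimated from the fourth powers of the increments \citep{BaNg03,Jo04}. For fixed $\Delta$ that estimator has a positive limit under the null, and the limit depends on the unknown $\theta$. One might try to find a better estimator of $V_{4}$ and reject when it exceeds its error bound. The following result shows that a uniform error bound of polynomial order does not exist.

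\begin{proposition}
\label{prop: estimation}
Consider the processes obtained by adding to reflected Brownian motion jumps with kernel $j(x,y)dy$, where $j$ is continuous, symmetric, and $1/2 \leq j \leq 3/2$. For every $\beta>0$,
\[
\limsup_{n \to \infty}\ \inf_{\hat{V}}\ \sup_{j}\ \Pr \{ |\hat{V}-V_{4}(X)| \geq n^{-\beta} \} \geq 1/2,
\]
where the infimum is over all estimators.
\end{proposition}

For this reason we work with an inequality for $V_{4}$ that is tight at the null.

\section{Construction of tests and confidence bands}
\label{sec: construction}

Define
\[
T(X)=\inf_{\theta \in \Theta}\Ep[\Psi_{\theta}(Y_{1})], \qquad \hat{T}_{n}=\inf_{\theta \in \Theta}\bar{\Psi}_{\theta}, \qquad \bar{\Psi}_{\theta}=\frac{1}{n}\sum_{j=1}^{n}\Psi_{\theta}(Y_{j}).
\]
Theorem \ref{thm: inequality} will show that $T(X) \geq V_{4}(X)$, and that $T(X)=0$ under the null. A confidence interval for $T(X)$ thus serves two purposes: its lower end gives a test, and its upper end bounds the jumps. Clearly
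\begin{equation}
\sqrt{n}\,|\hat{T}_{n}-T(X)| \leq \sup_{\theta \in \Theta}|Z_{n}(\theta)|, \quad \text{where } Z_{n}(\theta)=\sqrt{n}\,\{ \bar{\Psi}_{\theta}-\Ep[\Psi_{\theta}(Y_{1})] \}. \label{eq: deviation}
\end{equation}
So it is enough to estimate a quantile of this supremum. The class $\{ \Psi_{\theta} \}$ is separable in the sup-norm, so no measurability problem arises.

\subsection*{Block multiplier bootstrap}
Choose integers $1 \leq q=q_{n} \leq n$ with $q \to \infty$ and $q^{2}/n \to 0$, and let $B=\lfloor n/q \rfloor$. With independent standard normal variables $\xi_{1},\dots,\xi_{B}$, drawn independently of the data, form
\[
\hat{Z}_{n}^{MB}(\theta)=\frac{1}{\sqrt{Bq}}\sum_{b=1}^{B}\xi_{b}\sum_{j=(b-1)q+1}^{bq}\{ \Psi_{\theta}(Y_{j})-\bar{\Psi}_{\theta} \};
\]
cf.\ \cite{ChChKa19}. For $\tau \in (0,1)$, let $\hat{z}_{n}$ be the conditional $(1-\tau)$-quantile of $\sup_{\theta}|\hat{Z}_{n}^{MB}(\theta)|$ given the data. As in \cite{AnSh13}, we add an arbitrarily small fixed $\eta>0$ to cover degenerate limits. The test rejects the diffusion hypothesis if
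\begin{equation}
\sqrt{n}\,\hat{T}_{n}>\hat{z}_{n}+\eta. \label{eq: test}
\end{equation}
The confidence band for $\bar{\nu}_{X}$ is
\[
\hat{\mathcal{C}}_{1-\tau}(r)=[0,\ r^{-4}\hat{U}_{n}], \quad r>0, \qquad \text{where } \hat{U}_{n}=\max \Big\{ 0,\ \hat{T}_{n}+\frac{\hat{z}_{n}+\eta}{\sqrt{n}} \Big\}.
\]

\section{Main results}
\label{sec: main}

\subsection{Validity of the test and the band}

Let $\mM=\mM(\Lambda)$ be the class of stationary Markov processes in $\cO$ with c\`adl\`ag paths that satisfy the following conditions.

\begin{assumption}
\label{as: main}
For every $t>0$,
\begin{enumerate}
\item[(i)] $(X_{0},X_{t})$ and $(X_{t},X_{0})$ have the same law;
\item[(ii)] $\Ep[|X_{t}-X_{0}|^{2} \mid X_{0}] \leq \Lambda t$ almost surely;
\item[(iii)] $\| Q_{t}f \| \leq e^{-t/\Lambda}\| f \|$ for all $f \in L^{2}(\mu)$ with $\int f d\mu=0$.
\end{enumerate}
\end{assumption}

Condition (i) is reversibility. Condition (ii) plays the role of a bound on $\sigma^{2}+\int y^{2}\nu(dy)$ for a L\'evy process, and puts no limit on the number of small jumps. Condition (iii) is a spectral gap and is used only to control sample means. By Lemma \ref{lem: membership} below, $\mM(\Lambda_{0})$ contains all null diffusions for some $\Lambda_{0}=\Lambda_{0}(\mO,s,R)$. We assume $\Lambda \geq \Lambda_{0}$ from now on.

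Our first theorem is the population result on which the rest depends.

\begin{theorem}[Moment inequality]
\label{thm: inequality}
There is a constant $M_{0}$, depending only on $\mO,I,\Delta,s,R,\Lambda$ and the fixed cutoff functions, such that the following holds for $M \geq M_{0}$. For every $\theta \in \Theta$, we have $\Ep_{\theta}[\Psi_{\theta}(Y_{1})]=0$ and
\[
V_{4}(X) \leq \Ep[\Psi_{\theta}(Y_{1})] \quad \text{for all } X \in \mM.
\]
In particular, $T(X) \geq V_{4}(X)$ on $\mM$, and $T(X)=0$ under the null.
\end{theorem}

The inequality is global: $X$ need not be close to the diffusion $\theta$, and $\mu$ need not be related to $m$. We fix some $M \geq M_{0}$ in what follows.

\begin{theorem}[Validity of the test and the band]
\label{thm: bootstrap}
\
\begin{enumerate}
\item[(a)] $\limsup_{n}\sup_{\theta \in \Theta}\Pr_{\theta}\{ \text{the test (\ref{eq: test}) rejects} \} \leq \tau$.
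\item[(b)] For all $n$ and all $X \in \mM$ with $V_{4}(X)>0$,
\[
\Pr \{ \text{the test (\ref{eq: test}) does not reject} \} \lesssim \frac{1}{nV_{4}(X)^{2}}.
\]
\item[(c)] $\liminf_{n}\inf_{X \in \mM}\Pr \{ \bar{\nu}_{X}(r) \in \hat{\mathcal{C}}_{1-\tau}(r) \ \forall r>0 \} \geq 1-\tau$. Moreover, $\sup_{\theta \in \Theta}\Ep_{\theta}[\hat{U}_{n}] \lesssim n^{-1/2}$.
\end{enumerate}
\end{theorem}

\subsection{Optimality}

The next theorem shows that the fourth power is the right weight for jumps of each given size. It holds even if the null is reduced to the single point $\theta_{0}$.

\begin{theorem}[Lower bound]
\label{thm: lower}
There are constants $c_{0},C_{0}>0$ with the following property. For every $r \in (0,c_{0}]$ and $N \in (0,c_{0}r^{-2}]$, there is a process $X \in \mM$ that makes on average $N$ jumps per unit time, all starting in $I$ and of length $r$, such that for all $n$ the total variation distance between the laws of the data under $X$ and under $\theta_{0}$ is at most $C_{0}\sqrt{n}\,Nr^{4}$.
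\end{theorem}

\begin{corollary}[Minimax separation rate]
\label{cor: rate}
Let $p>2$, and put $\mM_{n}(\gamma)=\{ X \in \mM : V_{p}(X) \geq \gamma\,\varepsilon_{n}(p) \}$ with $\varepsilon_{n}(p)$ as in (\ref{eq: rate}). The test (\ref{eq: test}) satisfies
\[
\lim_{\gamma \to \infty}\ \sup_{n}\ \sup_{X \in \mM_{n}(\gamma)}\Pr \{ \text{no rejection} \}=0.
\]
Conversely, there is a constant $C_{p}$ such that, for all small $\gamma>0$, all $n$, and every test,
\[
\inf_{X \in \mM_{n}(\gamma)}\Pr \{ \text{rejection} \} \leq \Pr_{\theta_{0}}\{ \text{rejection} \}+C_{p}\gamma.
\]
For $0<p \leq 2$, the minimal power of any test over $\{ X \in \mM : V_{p}(X) \geq c_{0} \}$ is at most its size, for every $n$.
\end{corollary}

\begin{remark}[Height of the band]
Let $c_{0}n^{-1/4} \leq r \leq c_{0}$ and $\gamma \leq c_{0}^{3}$, and apply Theorem \ref{thm: lower} with $N=\gamma n^{-1/2}r^{-4}$. Any upper confidence bound for $\bar{\nu}_{X}(r)$ with level $1-\tau$ over $\mM$ is then at least $\gamma n^{-1/2}r^{-4}$ with $\Pr_{\theta_{0}}$-probability at least $1-\tau-C_{0}\gamma$. So the height of $\hat{\mathcal{C}}_{1-\tau}$ under the null has the optimal order at each such $r$.
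\end{remark}

\section{Examples}
\label{sec: examples}

We describe three families of processes covered by Assumption \ref{as: main}.

\begin{example}[\textbf{Reflected jump-diffusion}]
\label{ex: jump diffusion}
Let $\theta \in \Theta$, and let $J$ be a kernel on $\cO$ with $\sup_{x}J(x,\cO)<\infty$ such that $m(x)dx\,J(x,dy)$ is symmetric. Let $X$ be the stationary process that moves as the diffusion $\theta$ and in addition jumps from $x$ to $dy$ at rate $J(x,dy)$. The constant in the next lemma does not depend on the total jump rate.

\begin{lemma}
\label{lem: membership}
There is $\Lambda_{0}=\Lambda_{0}(\mO,s,R)$ such that $X \in \mM(\Lambda_{0})$ whenever
\[
\Big| \int (y-x)J(x,dy) \Big|+\int |y-x|^{2}J(x,dy) \leq R \quad \text{for all } x \in \cO.
\]
\end{lemma}
\end{example}

\begin{example}[\textbf{Subordinated process}]
Let $X' \in \mM(\Lambda')$, and let $S$ be an independent nonzero subordinator with finite mean and Laplace exponent $\phi$. Conditioning on $S$ shows that $X_{t}=X'_{S_{t}}$ belongs to $\mM(\Lambda)$ with $\Lambda=\max\{ \Lambda'\Ep[S_{1}],1/\phi(1/\Lambda') \}$. If $X'$ is a diffusion, Gamma and Inverse Gaussian subordinators give state-dependent versions of the Variance Gamma and Normal Inverse Gaussian processes.
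\end{example}

\begin{example}[\textbf{Markov jump process}]
Let $\mu$ be any probability measure on $\cO$, and let $j$ be symmetric, measurable, and bounded between two positive constants $j_{-}$ and $j_{+}$. The process that jumps at rate $j(x,y)\mu(dy)$ and is otherwise constant belongs to $\mM(\Lambda)$ with $\Lambda=\max\{ j_{+}\mathrm{diam}(\mO)^{2},1/j_{-} \}$.
\end{example}

\section{Conclusion}
\label{sec: conclusion}

We have found the minimax rate at which a reversible Markov process with jumps can be told from a smooth diffusion when the sampling frequency is fixed. A moment inequality for three consecutive observations yields a test that attains this rate, and an upper confidence band of optimal height for the tail of the jump measure. We have not treated non-reversible processes, unbounded state spaces, or jumps confined to a shrinking neighborhood of the boundary. We also do not know the least smoothness of the null under which (\ref{eq: rate}) holds.

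\appendix

\section{Proofs of Theorems \ref{thm: inequality} and \ref{thm: bootstrap}}

All bounds in this appendix are uniform in $\theta \in \Theta$ and $X \in \mM$. We use the $L^{p}$ and Schauder theory of the conormal problem \citep[][Theorems 15.2 and 7.3]{AgDoNi59} in the following form. The resolvent $G=(1-L_{\theta})^{-1}$ is bounded from $L^{p}$ to $W^{2,p}$ for $2 \leq p<\infty$, and from $C^{\sigma}$ to $C^{\sigma+2}$ for non-integer $\sigma \in (0,s-1]$, with norms bounded uniformly over $\Theta$.

\subsection{Auxiliary lemmas}

\begin{lemma}
\label{lem: regularity}
We have $\lambda_{k} \sim k^{2/d}$ and $\| e_{k} \|_{C^{s+1}} \lesssim (1+\lambda_{k})^{N_{0}}$ for some integer $N_{0}$. Moreover, $\| Pf \|_{C^{s+1}} \lesssim \| f \|_{L^{2}(m)}$. For each $f \in C_{c}^{\infty}(\mO)$,
\[
\lim_{t \downarrow 0}\ \limsup_{K \to \infty}\ \sup_{\theta \in \Theta}\Big\| f-\sum_{k=0}^{K}e^{-t\lambda_{k}}\Big( \int fe_{k}m\,dx \Big) e_{k} \Big\|_{C^{4}}=0.
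\]
\end{lemma}

\begin{proof}
The first claim follows from the min-max principle and Weyl's law for the Neumann Laplacian. By the resolvent bounds and Sobolev embedding, some power $G^{N_{0}}$ is bounded from $L^{2}$ to $C^{s+1}$. Since $e_{k}=(1+\lambda_{k})^{N_{0}}G^{N_{0}}e_{k}$, the second claim follows. Consequently, for each $t>0$ the eigenfunction expansion of $e^{tL_{\theta}}f$ converges in $C^{s+1}$, uniformly in $\theta$ and in $f$ bounded in $L^{2}$. This proves the third claim and reduces the last one to $\sup_{\theta}\| e^{tL_{\theta}}f-f \|_{C^{4}} \to 0$.

As $s>5$ and $f$ has compact support, $f=G^{3}g$ with $g=(1-L_{\theta})^{3}f$ bounded uniformly in $\theta$. The operator $G$ maps $L^{\infty}$ to $C^{1/2}$, so $G^{3}$ maps $L^{\infty}$ to $C^{9/2}$. Hence $e^{tL_{\theta}}f-f=G^{3}(e^{tL_{\theta}}g-g)$ is bounded in $C^{9/2}$. Its sup-norm is at most $t\| L_{\theta}f \|_{\infty}$, and interpolation finishes the proof.
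\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: weights}]
We approximate localized polynomials by eigenfunctions, as \cite{AlBaJaNi24} do for a coordinate function. Fix $\vartheta \in C_{c}^{\infty}(\mO)$ with $0 \leq \vartheta \leq 1$ and $\vartheta=1$ on $U$. For a polynomial $f$ of degree at most four, put
\[
v[f]=\Big( e^{-t\lambda_{k}}\int \vartheta fe_{k}m\,dx \Big)_{k=1}^{K}.
\]
Let $\epsilon>0$. By Lemma \ref{lem: regularity} we can choose $t$ and $K$, independently of $\theta$, so that for each monomial $f$ of degree at most four the function $v[f] \cdot e-\vartheta f$ is within $\epsilon$ of a constant in $C^{4}$. The constants in the $O(\epsilon)$ terms below do not depend on $t$ or $K$.

For $x \in U$, let $f_{x}(y)=2|y-x|^{4}-2\,\mathrm{diam}(\mO)^{4}$ and $f_{x,\beta}(y)=(y-x)^{\beta}/\beta!$. For $1 \leq |\alpha|,|\beta| \leq 3$, linearity gives
\begin{equation}
v[f_{x,\beta}] \cdot \partial^{\alpha}e(x)=1(\alpha=\beta)+O(\epsilon), \qquad v[f_{x}] \cdot \partial^{\alpha}e(x)=O(\epsilon). \label{eq: jets}
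\end{equation}
So for small $\epsilon$ there are unique numbers $b_{\beta}(x)=O(\epsilon)$ for which
\[
c^{\circ}(x)=v[f_{x}]-\sum_{1 \leq |\beta| \leq 3}b_{\beta}(x)v[f_{x,\beta}]
\]
satisfies (a). Consider the function of $y$ given by
\[
c^{\circ}(x) \cdot \{ e(y)-e(x) \}-\big[ 2\vartheta(y)|y-x|^{4}+2\{ 1-\vartheta(y) \}\mathrm{diam}(\mO)^{4} \big].
\]
The bracket equals $(\vartheta f_{x})(y)-(\vartheta f_{x})(x)$, so this function is $O(\epsilon)$ in $C^{4}$. Its derivatives of order at most three vanish at $x$. Since $U$ is at positive distance from $\partial\mO$, it is $O(\epsilon|y-x|^{4})$ on $\cO$. The bracket is at least $2|y-x|^{4}$, and (b) follows for small $\epsilon$.

For (c), write $\sum_{|\alpha|=2}t_{\alpha}\partial^{\alpha}=\sum_{i,j}S_{ij}\partial_{i}\partial_{j}$ with $S$ symmetric. We have
\[
\partial_{i}\partial_{j}\partial_{k}\partial_{l}|y-x|^{4}=8(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
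\]
Hence the left side of (c) is $16\{ (\tr S)^{2}+2\tr S^{2} \}+O(\epsilon)\sum t_{\alpha}^{2}$, and $2\tr S^{2} \geq \sum t_{\alpha}^{2}$. Part (d) follows from the first relation in (\ref{eq: jets}), because $|v[f_{x,\beta}]| \lesssim 1$. Finally, once $\epsilon$ is fixed, the left sides in (\ref{eq: jets}) are bounded in $C^{s-2}(U)$ as functions of $x$. The same then holds for $b_{\beta}$ and $c^{\circ}$.
\end{proof}

Property (a) implies $\partial_{i}c \cdot \partial_{j}e=0$. So $c$ is an infinitesimal bending of the surface $e(\mO)$, obtained by the orthogonality device of \cite{Na56}, and by (b) it shortens chords. The next lemma extends this property to points off the surface, with an error that is quadratic in the displacement.

\begin{lemma}
\label{lem: pointwise}
There is a continuous field $A$ of $K \times K$ matrices with $|A| \lesssim 1$ and $AL_{\theta}e=-L_{\theta}c$ such that, for all $x,y \in \cO$ and $w,w' \in \R^{K}$,
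\begin{multline}
\big\{ c(y)+A(y)^{T}w'-c(x)-A(x)^{T}w \big\} \cdot \big\{ e(y)+w'-e(x)-w \big\} \\
\leq -\{ \zeta^{8}(x)+\zeta^{8}(y) \}|y-x|^{4}+C_{1}|y-x|^{2}(|w|^{2}+|w'|^{2}), \label{eq: pointwise}
\end{multline}
where $C_{1} \lesssim 1$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (Construction of $A$). On $U$, let $D_{e}$ and $D_{c}$ be the matrices with columns $\partial^{\alpha}e$ and $\partial^{\alpha}c$, $1 \leq |\alpha| \leq 2$. By Lemma \ref{lem: weights}(d), $D_{e}^{+}=(D_{e}^{T}D_{e})^{-1}D_{e}^{T}$ is bounded in $C^{1}(U)$. Let $\Pi=\Id-D_{e}D_{e}^{+}$, the projection onto the orthogonal complement of the range of $D_{e}$. Set
\[
A=-D_{c}D_{e}^{+}+(D_{c}D_{e}^{+})^{T}\Pi-\zeta^{8}\Pi
\]
on $U$, and $A=0$ elsewhere. Since $s-2>3$, we have on $\R^{d}$
\begin{equation}
|\partial^{\alpha}c| \lesssim \zeta^{8-|\alpha|} \quad (|\alpha| \leq 3), \qquad |A| \lesssim \zeta^{6}, \qquad |\nabla A| \lesssim \zeta^{5}. \label{eq: sizes}
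\end{equation}
From $\Pi D_{e}=0$ we get
\begin{equation}
A\,\partial^{\alpha}e=-\partial^{\alpha}c \ \text{ on } \cO, \quad 1 \leq |\alpha| \leq 2. \label{eq: matching}
\end{equation}
In particular, $AL_{\theta}e=-L_{\theta}c$.

\medskip

\textbf{Step 2} (Sign of $A$). Differentiating the identities $c \cdot \partial^{\beta}e=0$, $1 \leq |\beta| \leq 3$, and using induction on $|\alpha|$, we find
\[
\partial^{\alpha}c \cdot \partial^{\beta}e=(-1)^{|\alpha|}c \cdot \partial^{\alpha+\beta}e \quad \text{if } |\beta| \geq 1 \text{ and } |\alpha|+|\beta| \leq 4.
\]
For $1 \leq |\alpha|,|\beta| \leq 2$ this vanishes unless $|\alpha|=|\beta|=2$. Let $x \in U$, $\xi \in \R^{K}$, and $t=D_{e}^{+}(x)\xi$. By Lemma \ref{lem: weights}(c), at the point $x$,
\[
\xi \cdot A\xi=-(D_{c}t) \cdot (D_{e}t)-\zeta^{8}|\Pi\xi|^{2} \leq -\zeta^{8}\Big( \sum_{|\alpha|=2}t_{\alpha}^{2}+|\Pi\xi|^{2} \Big).
\]
Putting $\xi'=\sum_{|\alpha|=2}t_{\alpha}\partial^{\alpha}e(x)+\Pi\xi$, we obtain, for some $c_{1} \gtrsim 1$,
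\begin{equation}
\xi=\sum_{|\alpha|=1}t_{\alpha}\partial^{\alpha}e(x)+\xi', \qquad |t| \lesssim |\xi|, \qquad \xi \cdot A(x)\xi \leq -c_{1}\zeta^{8}(x)|\xi'|^{2}. \label{eq: sign}
\end{equation}

\medskip

\textbf{Step 3} (Taylor bounds). Inequality (\ref{eq: pointwise}) is symmetric in $(x,w)$ and $(y,w')$, and it is trivial if $\zeta(x)=\zeta(y)=0$. So assume that $z:=\zeta(x) \geq \zeta(y)$ and $z>0$, and put $h=|y-x|$. Extend $e$ to $\R^{d}$ with bounded $C^{3}$ norm, and define
\[
\rho(x,y)=c(y)-c(x)+A(x)\{ e(y)-e(x) \}.
\]
By (\ref{eq: matching}), the derivatives of $\rho(x,\cdot)$ of order at most two vanish at $x$, and likewise for $\rho(y,\cdot)$ at $y$. We claim that
\begin{equation}
|\rho(x,y)|+|\rho(y,x)| \lesssim z^{4}h^{3}, \qquad |A(y)-A(x)| \lesssim z^{4}h. \label{eq: Taylor}
\end{equation}
If $h \leq z$, then $\zeta \lesssim z$ on the segment from $x$ to $y$, and (\ref{eq: Taylor}) follows from Taylor's theorem and (\ref{eq: sizes}). If $h>z$, then (\ref{eq: sizes}) bounds the two left sides by multiples of $z^{8}+z^{6}h$ and $z^{6}$, which again gives (\ref{eq: Taylor}). In addition, (\ref{eq: matching}) and a Taylor expansion at $y$ yield
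\begin{equation}
|\{ A(y)-A(x) \}\partial_{i}e(x)|=|\partial_{x_{i}}\rho(y,x)| \lesssim h^{2}, \quad i=1,\dots,d. \label{eq: tangent}
\end{equation}

\medskip

\textbf{Step 4} (Conclusion). With $\xi=w'-w$, the left side of (\ref{eq: pointwise}) is $S_{0}+S_{1}+S_{2}$, where
\begin{align*}
S_{0}&=-c(x) \cdot \{ e(y)-e(x) \}-c(y) \cdot \{ e(x)-e(y) \}, \\
S_{1}&=-w \cdot \rho(x,y)-w' \cdot \rho(y,x), \\
S_{2}&=\xi \cdot A(x)\xi+w' \cdot \{ A(y)-A(x) \}\xi.
\end{align*}
Lemma \ref{lem: weights}(b) gives $S_{0} \leq -\frac{3}{2}\{ \zeta^{8}(x)+\zeta^{8}(y) \}h^{4}$. By (\ref{eq: Taylor}),
\[
S_{1} \leq Cz^{4}h^{3}(|w|+|w'|) \leq \tfrac{1}{2}z^{8}h^{4}+C^{2}h^{2}(|w|^{2}+|w'|^{2}).
\]
By (\ref{eq: sign})--(\ref{eq: tangent}) and maximization over $z^{4}|\xi'|$,
\[
S_{2} \leq -c_{1}z^{8}|\xi'|^{2}+Cz^{4}h|w'||\xi'|+Ch^{2}|w'||\xi| \leq C'h^{2}(|w|^{2}+|w'|^{2}).
\]
The three bounds add up to (\ref{eq: pointwise}).
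\end{proof}

\begin{lemma}
\label{lem: energy}
We have $V_{2}(X) \leq \Lambda$. If $u=(u_{1},\dots,u_{K})$ has real components in the domain of $L$ and $w=u-e$, then
\[
V_{4}(X) \leq \langle c+A^{T}w,Lu \rangle+C_{1}\Lambda\| w \|^{2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi \geq 0$ be continuous and $p>0$. For large $\ell$, any finite set of jump times in $(0,1]$ falls into distinct intervals $((j-1)/\ell,j/\ell]$. As the paths are c\`adl\`ag,
\[
\sum_{0<t \leq 1}\varphi(X_{t-})|X_{t}-X_{t-}|^{p} \leq \liminf_{\ell \to \infty}\sum_{j=1}^{\ell}\varphi(X_{(j-1)/\ell})|X_{j/\ell}-X_{(j-1)/\ell}|^{p}.
\]
Taking $\varphi=\zeta^{8}$ and using Fatou's lemma and stationarity, we get
\begin{equation}
V_{p}(X) \leq \limsup_{t \downarrow 0}\ t^{-1}\Ep[\zeta^{8}(X_{0})|X_{t}-X_{0}|^{p}]. \label{eq: Fatou}
\end{equation}
With $p=2$, Condition (ii) gives the first claim.

Now evaluate (\ref{eq: pointwise}) at $(X_{0},X_{t},w(X_{0}),w(X_{t}))$ and take expectations. The function $c+A^{T}w$ is in $L^{2}(\mu)$. By reversibility, the left side has mean $2\langle c+A^{T}w,u-Q_{t}u \rangle$. By reversibility and Condition (ii), the right side has mean at most
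\[
-2\Ep[\zeta^{8}(X_{0})|X_{t}-X_{0}|^{4}]+2C_{1}\Lambda t\| w \|^{2}.
\]
Divide by $2t$ and let $t \downarrow 0$. Since $(Q_{t}u-u)/t \to Lu$ in $L^{2}(\mu)$, the second claim follows from (\ref{eq: Fatou}).
\end{proof}

The operators $P$ and $Q$ are self-adjoint on different spaces. We compare functions of them through their action on continuous functions.

\begin{lemma}
\label{lem: linearization}
Let $F$ be one of the functions $\Phi_{k},\chi_{k}$, and let $f \in C^{s-4}$. Then $\| e^{itP}f \|_{C^{s-4}} \lesssim (1+|t|)\| f \|_{C^{s-4}}$, $\| F(P)f \|_{C^{s-4}} \lesssim \| f \|_{C^{s-4}}$, and
\[
\| F(Q)f-F(P)f \|^{2} \lesssim \int_{\R}\frac{\| (Q-P)e^{itP}f \|^{2}}{(1+|t|)^{4}}dt.
\]
\end{lemma}

\begin{proof}
We have $e^{itP}f=f+iP\int_{0}^{t}e^{it'P}f\,dt'$, and $e^{it'P}$ is unitary on $L^{2}(m)$. So the first bound follows from Lemma \ref{lem: regularity}.

The function $F$ is a divided difference of a fixed smooth function, so its derivatives are bounded uniformly in $\theta$. Only its values on $[0,1]$ matter. After multiplication by a fixed cutoff, we may therefore write $F(z)=\int e^{i\omega z}\check{F}(\omega)d\omega$ with $|\check{F}(\omega)| \lesssim (1+|\omega|)^{-5}$. This gives the second bound.

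The path $t \mapsto e^{itP}f$ is continuously differentiable in $C(\cO)$, hence in $L^{2}(\mu)$. Differentiating $t \mapsto e^{i(\omega-t)Q}e^{itP}f$ shows that
\[
e^{i\omega Q}f-e^{i\omega P}f=i\int_{0}^{\omega}e^{i(\omega-t)Q}(Q-P)e^{itP}f\,dt.
\]
As $e^{i(\omega-t)Q}$ is unitary on $L^{2}(\mu)$,
\[
\| F(Q)f-F(P)f \| \leq \int_{\R}\| (Q-P)e^{itP}f \|\int_{|\omega| \geq |t|}|\check{F}(\omega)|d\omega\,dt.
\]
The inner integral is $\lesssim (1+|t|)^{-4}$, and the Cauchy--Schwarz inequality gives the last bound.
\end{proof}

\begin{lemma}
\label{lem: Hilbert}
There are continuous real functions $\Gamma_{1},\Gamma_{2},\dots$ on $\cO^{3}$, not depending on $\theta$, with $\sum_{l}\| \Gamma_{l} \|_{\infty}^{2}<\infty$, such that $\Psi_{\theta}=\sum_{l}v_{\theta,l}\Gamma_{l}$ with $\sum_{l}v_{\theta,l}^{2} \lesssim 1$.
\end{lemma}

\begin{proof}
Fix $\sigma \in (d/2,s-4)$ and a cube containing $\cO$ in its interior. There is a bounded linear extension operator from $C^{s-4}$ to the periodic Sobolev space $H^{\sigma}$ of the cube. The real trigonometric orthonormal basis of $H^{\sigma}$ has square summable sup-norms because $2\sigma>d$. Let $(\Gamma_{l})$ consist of the threefold tensor products of this basis. The coefficient sequence of a product $f_{0}(x_{0})f_{1}(x_{1})f_{2}(x_{2})$ then has $\ell^{2}$-norm $\lesssim \prod_{i}\| f_{i} \|_{C^{s-4}}$.

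By Lemmas \ref{lem: weights}, \ref{lem: regularity}, and \ref{lem: linearization}, the functions $e_{k}$, $c_{k}$, $L_{\theta}c_{k}$, and $h_{k}$ are bounded in the algebra $C^{s-4}$. So the linear term of (\ref{eq: Psi}) and the terms $H[e_{k}]$ have bounded coefficient sequences. Those of $H[e^{itP}c_{k}]$ and $H[e^{itP}L_{\theta}c_{k}]$ have norm $\lesssim (1+|t|)^{2}$, which is integrable against $(1+|t|)^{-4}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: inequality}}

Under $\Pr_{\theta}$ we have $Q=P$, so every term of (\ref{eq: Psi}) has mean zero.

Let now $X \in \mM$ be arbitrary. Put $g_{k}=(Q-P)e_{k}=(Q-\kappa_{k})e_{k}$ and $\mathcal{E}=\Ep[\Xi_{\theta}(Y_{1})]$. By (\ref{eq: triple}),
\[
\mathcal{E}=\sum_{k=1}^{K}\left\{ \| g_{k} \|^{2}+\int_{\R}\frac{\| (Q-P)e^{itP}c_{k} \|^{2}+\| (Q-P)e^{itP}L_{\theta}c_{k} \|^{2}}{(1+|t|)^{4}}dt \right\},
\]
and
\begin{equation}
\Ep[\Psi_{\theta}(Y_{1})]=\sum_{k=1}^{K}\langle h_{k},g_{k} \rangle+M\mathcal{E}. \label{eq: mean}
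\end{equation}

We apply Lemma \ref{lem: energy} with $u_{k}=\chi(Q)e_{k}$. Since $Q=e^{\Delta L}$ and $\chi$ vanishes near zero, $u_{k}$ is in the domain of $L$ and $Lu_{k}=\Phi(Q)e_{k}$. Because $\Phi(\kappa_{k})=-\lambda_{k}$, the definitions of $\chi_{k}$ and $\Phi_{k}$ give
\[
w_{k}=\chi_{k}(Q)g_{k}, \qquad Lu_{k}=L_{\theta}e_{k}+v_{k}, \quad \text{where } v_{k}=\Phi_{k}(Q)g_{k}.
\]
In particular, $\| w \|^{2}+\| v \|^{2} \lesssim \mathcal{E}$. At every point we have $c \cdot L_{\theta}e=0$ by Lemma \ref{lem: weights}(a), and $AL_{\theta}e=-L_{\theta}c$ by Lemma \ref{lem: pointwise}. Using the self-adjointness of $Q$, we obtain
\begin{align*}
\langle c+A^{T}w,Lu \rangle&=\langle c,v \rangle-\langle L_{\theta}c,w \rangle+\langle w,Av \rangle \\
&=\sum_{k=1}^{K}\big\langle \Phi_{k}(Q)c_{k}-\chi_{k}(Q)L_{\theta}c_{k},\ g_{k} \big\rangle+\langle w,Av \rangle.
\end{align*}
By Lemma \ref{lem: linearization}, $\| \Phi_{k}(Q)c_{k}-\chi_{k}(Q)L_{\theta}c_{k}-h_{k} \| \lesssim \mathcal{E}^{1/2}$. Also $\| g_{k} \| \leq \mathcal{E}^{1/2}$ and $|\langle w,Av \rangle| \lesssim \mathcal{E}$. Lemma \ref{lem: energy} therefore yields
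\[
V_{4}(X) \leq \sum_{k=1}^{K}\langle h_{k},g_{k} \rangle+M_{0}\mathcal{E}
\]
for a constant $M_{0}$ that does not depend on $\theta$, $X$, or $M$. Comparison with (\ref{eq: mean}) proves the inequality. The null diffusions belong to $\mM$, so for them $0=V_{4}(X) \leq T(X) \leq 0$. \qed

\subsection{Proof of Theorem \ref{thm: bootstrap}}

Regard $\Gamma=(\Gamma_{l})$ from Lemma \ref{lem: Hilbert} as a bounded map into $\ell^{2}$, and let $\bar{\Gamma}=n^{-1}\sum_{j}\Gamma(Y_{j})$. Define
\[
W_{n}=\sqrt{n}\,\{ \bar{\Gamma}-\Ep[\Gamma(Y_{1})] \}, \qquad S_{b}=\frac{1}{\sqrt{q}}\sum_{j=(b-1)q+1}^{bq}\{ \Gamma(Y_{j})-\Ep[\Gamma(Y_{1})] \},
\]
and $W_{n}^{*}=B^{-1/2}\sum_{b}\xi_{b}(S_{b}-\sqrt{q/n}\,W_{n})$. The seminorm $|x|_{\Theta}=\sup_{\theta}|\sum_{l}v_{\theta,l}x_{l}|$ satisfies $|x|_{\Theta} \lesssim \| x \|_{\ell^{2}}$. The suprema of $|Z_{n}|$ and $|\hat{Z}_{n}^{MB}|$ are $|W_{n}|_{\Theta}$ and $|W_{n}^{*}|_{\Theta}$.

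\medskip

\textbf{Step 1} (Moment bounds). Let $\varrho=e^{-\Delta/\Lambda}$ and $g \geq 2$. By the Markov property and Condition (iii), square integrable functions of $(Y_{i})_{i \leq j}$ and of $(Y_{i})_{i \geq j+g}$ have correlation at most $\varrho^{g-2}$ in absolute value. Hence, for every finite index set $\mathcal{J}$,
\begin{equation}
\Var \Big( \sum_{j \in \mathcal{J}}f(Y_{j}) \Big) \lesssim |\mathcal{J}|\,\| f \|_{\infty}^{2}. \label{eq: variance}
\end{equation}
It follows that
\begin{equation}
\Ep[W_{n,l}^{2}]+\Ep[S_{b,l}^{2}]+\Ep[(W_{n,l}^{*})^{2}] \lesssim \| \Gamma_{l} \|_{\infty}^{2} \quad \text{for all } l. \label{eq: tails}
\end{equation}
By Markov's inequality, $\tau\hat{z}_{n}^{2}$ is at most the conditional mean of $|W_{n}^{*}|_{\Theta}^{2}$. Therefore
\begin{equation}
\Ep \big[ (|W_{n}|_{\Theta}+\hat{z}_{n}+\eta)^{2} \big] \lesssim 1. \label{eq: moment}
\end{equation}

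\medskip

\textbf{Step 2} (Gaussian approximation). Take any sequence of processes in $\mM$, indexed by $n$, and any subsequence. By a diagonal argument, pass to a further subsequence along which the covariance of $\Gamma_{l}(Y_{1})$ and $\Gamma_{l'}(Y_{1+j})$ converges for all $l,l'$ and $j \geq 0$. These covariances decay geometrically in $j$, uniformly in $n$. So the covariance matrices of normalized sums of $\Gamma(Y_{j})$ over blocks of any diverging length converge entrywise to one matrix $\Sigma$. By (\ref{eq: tails}), $\Sigma$ has finite trace. Let $W$ be a centered Gaussian element of $\ell^{2}$ with covariance $\Sigma$.

Let $f$ be a finite linear combination of the $\Gamma_{l}$. Split $\{ 1,\dots,n \}$ into blocks of length $\lfloor n^{1/4} \rfloor$ separated by gaps of length $\lfloor n^{1/8} \rfloor$. By (\ref{eq: variance}), the indices outside the blocks contribute $o_{\Pr}(1)$ to $n^{-1/2}\sum_{j}\{ f(Y_{j})-\Ep[f(Y_{1})] \}$. By the correlation bound, replacing the block sums with independent copies changes the characteristic function of their total by $O(n\varrho^{n^{1/8}})$. Each block contributes at most $O(n^{-1/4})$ in absolute value, so Lindeberg's theorem applies. Hence the finite-dimensional laws of $W_{n}$ converge to those of $W$. With (\ref{eq: tails}), this shows that $W_{n}$ converges in law to $W$ in $\ell^{2}$.

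\medskip

\textbf{Step 3} (Bootstrap approximation). Given the data, $W_{n}^{*}$ is centered Gaussian. By (\ref{eq: tails}) and $q/n \to 0$, the $(l,l')$ entry of its covariance is $B^{-1}\sum_{b}S_{b,l}S_{b,l'}+o_{\Pr}(1)$. The mean of this average tends to $\Sigma_{ll'}$. Since $|S_{b,l}| \lesssim \sqrt{q}$, we have $\Var(S_{b,l}S_{b,l'}) \lesssim q$. By the correlation bound, the average then has variance $\lesssim q/B \to 0$. Together with (\ref{eq: tails}), this shows that the conditional mean of $F(W_{n}^{*})$ converges in probability to $\Ep[F(W)]$ for every bounded Lipschitz $F$ on $\ell^{2}$.

Let $z_{0}$ be the $(1-\tau)$-quantile of $|W|_{\Theta}$. Since $\Pr \{ |W|_{\Theta} \leq z_{0}-\eta/4 \}<1-\tau$, we get $\Pr \{ \hat{z}_{n} \geq z_{0}-\eta/2 \} \to 1$. By Step 2, $\liminf_{n}\Pr \{ |W_{n}|_{\Theta}<z_{0}+\eta/2 \} \geq 1-\tau$. The sequence and the subsequence were arbitrary, so
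\begin{equation}
\liminf_{n \to \infty}\inf_{X \in \mM}\Pr \{ |W_{n}|_{\Theta} \leq \hat{z}_{n}+\eta \} \geq 1-\tau. \label{eq: coverage}
\end{equation}

\medskip

\textbf{Step 4} (Conclusion). On the event in (\ref{eq: coverage}), inequality (\ref{eq: deviation}) gives $\sqrt{n}|\hat{T}_{n}-T(X)| \leq \hat{z}_{n}+\eta$. Under the null $T(X)=0$, which proves (a). On the same event,
\[
r^{4}\bar{\nu}_{X}(r) \leq V_{4}(X) \leq T(X) \leq \hat{U}_{n} \quad \text{for all } r>0,
\]
which proves the coverage in (c). Under the null, $\sqrt{n}\,\hat{U}_{n} \leq |W_{n}|_{\Theta}+\hat{z}_{n}+\eta$, so the rest of (c) follows from (\ref{eq: moment}). Finally, if the test does not reject, then
\[
\sqrt{n}\,V_{4}(X) \leq \sqrt{n}\,T(X) \leq |W_{n}|_{\Theta}+\hat{z}_{n}+\eta,
\]
and (b) follows from (\ref{eq: moment}) and Markov's inequality. \qed

\section{Additional proofs}

Write $L_{0}=L_{\theta_{0}}$ for the Neumann Laplacian. Its heat kernel at time $\Delta$ is continuous and positive on $\cO^{2}$, hence bounded below. We will use the following fact twice. Suppose that two stationary Markov chains have the uniform invariant law, and transition operators $Q'$ and $Q''$ with densities $p'$ and $p''$. By the chain rule and the bound of Kullback--Leibler divergence by $\chi^{2}$-divergence, the laws of $n+2$ consecutive observations have divergence
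\begin{equation}
\mathrm{KL} \leq \frac{n+1}{|\mO|}\iint \frac{(p'-p'')^{2}}{p''}dxdy \leq \frac{n+1}{|\mO|\inf p''}\| Q'-Q'' \|_{HS}^{2}, \label{eq: KL}
\end{equation}
where $\| \cdot \|_{HS}$ is the Hilbert--Schmidt norm.

\subsection{Proof of Lemma \ref{lem: membership}}

The generator is the sum of $L_{\theta}$ and a bounded symmetric nonpositive operator on $L^{2}(m)$. This gives Condition (i), and Condition (iii) follows from $\lambda_{1} \gtrsim 1$.

For Condition (ii) we use a test function of the type introduced by \cite{LiSz84}. By the exterior ball property, $(y-x) \cdot \mathbf{n}(y) \leq C|y-x|^{2}$ for $y \in \partial\mO$ and $x \in \cO$. Let $g$ be smooth with $\nabla g=\mathbf{n}$ on $\partial\mO$, and put
\[
f_{x}(y)=e^{-C'g(y)}(y-x) \cdot a(y)^{-1}(y-x).
\]
For a large constant $C'$, we have $a\mathbf{n} \cdot \nabla f_{x} \leq 0$ on $\partial\mO$. Moreover, $f_{x}(y) \sim |y-x|^{2}$ and $\| f_{x} \|_{C^{2}} \lesssim 1$. By Taylor's theorem and the hypothesis on $J$, the function $L_{\theta}f_{x}(y)+\int \{ f_{x}(y')-f_{x}(y) \}J(y,dy')$ is bounded uniformly in $x$ and $y$. It\^{o}'s formula now gives $\Ep[f_{x}(X_{t}) \mid X_{0}=x] \lesssim t$. All constants here depend only on $\mO,s,R$. \qed

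\subsection{Proof of Theorem \ref{thm: lower}}

The idea is to trade part of the Brownian variance for jumps with the same variance. Choose a nonzero smooth $\varpi$ with $0 \leq \varpi \leq 1$ and a number $r_{0}>0$ such that the $r_{0}$-neighborhood of the support of $\varpi$ lies in $I$. Let $\mathbf{v}$ be the first coordinate vector. For $r \leq r_{0}$ and $\delta \leq 1/2$, put
\[
D_{r}f(x)=\frac{f(x+r\mathbf{v}/2)-f(x-r\mathbf{v}/2)}{r}, \qquad S_{r}f=D_{r}(\varpi D_{r}f)-\partial_{1}(\varpi\partial_{1}f),
\]
and $L=L_{0}+\delta S_{r}$. This operator is self-adjoint on $L^{2}(dx)$ and has the same domain as $L_{0}$.

It generates the process of Example \ref{ex: jump diffusion} with $a=\Id-\delta\varpi\mathbf{v}\mathbf{v}^{T}$, uniform $m$, and jumps from $x$ to $x \pm r\mathbf{v}$ at rates $\delta r^{-2}\varpi(x \pm r\mathbf{v}/2)$. The mean and the second moment of this jump kernel are $O(\delta)$, uniformly in $r$. By Lemma \ref{lem: membership}, the process belongs to $\mM$ if $\delta$ is below a small constant. Its jumps start in $I$ and have length $r$, and their mean number per unit time is
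\begin{equation}
N=\frac{2\delta}{r^{2}|\mO|}\int \varpi\,dx. \label{eq: N}
\end{equation}

The symbol $2i\sin(r\omega_{1}/2)/r$ of $D_{r}$ is bounded by $|\omega_{1}|$ and differs from $i\omega_{1}$ by at most $r^{2}|\omega_{1}|^{3}$. Also, $S_{r}f$ depends only on the values of $f$ in $I$, so we may multiply $f$ by $\zeta$ and work on $\R^{d}$. Writing $S_{r}=(D_{r}-\partial_{1})\varpi D_{r}+\partial_{1}\varpi(D_{r}-\partial_{1})$, we obtain
\begin{equation}
\| S_{r}f \|_{H^{j}} \lesssim \| f \|_{H^{j+2}} \quad (j=0,2), \qquad \| S_{r}f \| \lesssim r^{2}\| f \|_{H^{4}}, \label{eq: Sr}
\end{equation}
uniformly in $r$.

Let $(\lambda_{k},e_{k})$ and $(\lambda'_{l},e'_{l})$ be orthonormal eigenpairs of $-L_{0}$ and $-L$. The Dirichlet form of $L$ is at least half that of $L_{0}$, so $\lambda'_{l} \geq \lambda_{l}/2$. For fixed $r$ the jump part of $L$ is bounded on $H^{2}$, so $e'_{l} \in H^{4}$ by elliptic regularity. The Neumann estimate $\| f \|_{H^{j+2}} \lesssim \| L_{0}f \|_{H^{j}}+\| f \|$ and (\ref{eq: Sr}) give
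\[
\| e'_{l} \|_{H^{j+2}} \lesssim (1+\lambda'_{l})\| e'_{l} \|_{H^{j}}+\delta\| e'_{l} \|_{H^{j+2}}, \quad j=0,2.
\]
For small $\delta$ the last term can be absorbed, so $\| e'_{l} \|_{H^{4}} \lesssim (1+\lambda'_{l})^{2}$ uniformly in $r$. The case $\delta=0$ gives the same bound for $e_{k}$.

Now $(\lambda_{k}-\lambda'_{l})\langle e'_{l},e_{k} \rangle=\delta\langle S_{r}e'_{l},e_{k} \rangle=\delta\langle e'_{l},S_{r}e_{k} \rangle$. By the mean value theorem, Parseval's identity, and (\ref{eq: Sr}),
\begin{align*}
\| e^{\Delta L}-e^{\Delta L_{0}} \|_{HS}^{2}&=\sum_{k,l}(e^{-\Delta\lambda'_{l}}-e^{-\Delta\lambda_{k}})^{2}\langle e'_{l},e_{k} \rangle^{2} \\
&\leq \Delta^{2}\sum_{k,l}(e^{-2\Delta\lambda'_{l}}+e^{-2\Delta\lambda_{k}})(\lambda_{k}-\lambda'_{l})^{2}\langle e'_{l},e_{k} \rangle^{2} \\
&=\Delta^{2}\delta^{2}\Big( \sum_{l}e^{-2\Delta\lambda'_{l}}\| S_{r}e'_{l} \|^{2}+\sum_{k}e^{-2\Delta\lambda_{k}}\| S_{r}e_{k} \|^{2} \Big) \lesssim \delta^{2}r^{4}.
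\end{align*}
By (\ref{eq: KL}), Pinsker's inequality, and (\ref{eq: N}), the total variation distance is $\lesssim \sqrt{n}\,\delta r^{2} \sim \sqrt{n}\,Nr^{4}$. If $c_{0}$ is small, every $r \leq c_{0}$ and $N \leq c_{0}r^{-2}$ arise from an admissible $\delta$. \qed

\subsection{Proof of Corollary \ref{cor: rate}}

For $p \geq 4$ we have $V_{p} \leq \mathrm{diam}(\mO)^{p-4}V_{4}$. For $2<p<4$, H\"older's inequality and Lemma \ref{lem: energy} give
\[
V_{p} \leq V_{2}^{(4-p)/2}V_{4}^{(p-2)/2} \leq \Lambda^{(4-p)/2}V_{4}^{(p-2)/2}.
\]
In both cases $\sqrt{n}\,V_{4}$ is bounded below on $\mM_{n}(\gamma)$ by a constant times a positive power of $\gamma$. The first claim thus follows from Theorem \ref{thm: bootstrap}(b).

The process of Theorem \ref{thm: lower} has $V_{p}=Nr^{p}$. For $p \geq 4$, take $r=c_{0}$ and $N=\gamma c_{0}^{-p}n^{-1/2}$. For $2<p<4$, take $r=c_{0}n^{-1/4}$ and $N=\gamma c_{0}^{-p}n^{1/2}$. If $\gamma \leq c_{0}^{p-1}$, both choices are admissible. They give $V_{p}=\gamma\,\varepsilon_{n}(p)$ and total variation distance at most $C_{0}c_{0}^{4-p}\gamma$, which proves the second claim. For $p \leq 2$, take $N=c_{0}r^{-2}$ and let $r \downarrow 0$ with $n$ fixed. \qed

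\subsection{Proof of Proposition \ref{prop: estimation}}

Let $(\lambda_{k},e_{k})$ be the eigenpairs of $-L_{0}$, now normalized in $L^{2}(dx)$, and put
\[
b_{k}=\int_{I}\int_{\mO}|y-x|^{4}e_{k}(x)e_{k}(y)\,dydx.
\]
We first show that, for every $\epsilon>0$, $|b_{k}| \geq e^{-\epsilon\lambda_{k}}$ for infinitely many $k$. For $t>0$,
\[
F(t):=\sum_{k}b_{k}e^{-t\lambda_{k}}=\int_{I}\Ep_{\theta_{0}}[|X_{t}-x|^{4} \mid X_{0}=x]dx.
\]
Reflected and free Brownian motion agree until the boundary is hit. Hence $F(t)=4d(d+2)|I|t^{2}+O(e^{-1/(Ct)})$ as $t \downarrow 0$. If the claim failed, $F$ would extend analytically to $(-\epsilon,\infty)$ and would equal $4d(d+2)|I|t^{2}$ there. This is impossible, because $F$ is bounded on $(0,\infty)$.

Take $\epsilon=\beta\Delta/2$, and let $k \geq 1$ run through the indices just found. Compare the kernels $j''=1$ and $j'=1+t_{k}e_{k}(x)e_{k}(y)$, where $t_{k}=\| e_{k} \|_{\infty}^{-2}/2 \leq |\mO|/2$. Both generators are diagonal in the basis $(e_{l})$. They differ only in the $k$-th eigenvalue, which is $-\lambda_{k}-|\mO|$ for $j''$ and $-\lambda_{k}-|\mO|+t_{k}$ for $j'$. The transition density for $j''$ is bounded below, so (\ref{eq: KL}) gives $\mathrm{KL} \lesssim ne^{-2\Delta\lambda_{k}}$. This tends to zero along $n=n_{k}=\lfloor e^{\Delta\lambda_{k}} \rfloor$. By Lemma \ref{lem: regularity}, the two values of $V_{4}$ differ by
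\[
t_{k}|b_{k}|/|\mO| \gtrsim (1+\lambda_{k})^{-2N_{0}}e^{-\beta\Delta\lambda_{k}/2},
\]
which exceeds $2n_{k}^{-\beta}$ for large $k$. Le Cam's two-point argument gives the result. \qed

\end{document}
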